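\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\pscal#1#2{\left\langle#1,\,#2\right\rangle}
\DeclareMathOperator{\high}{M}

\begin{document}

\title[Planar proximally smooth sets]{A short proof of the characterization \\ of planar proximally smooth sets \\ with empty interior}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Crasta and Fragal\`a proved that a connected planar set with positive reach and empty interior is a point or a $C^{1,1}$ curve. They also proved that the curve is $C^2$ and has no endpoints when the distance function is $C^2$ in a punctured tubular neighborhood. We give a short proof of both theorems, using only calculus. The argument also describes the high ridge of an arbitrary bounded open planar set.
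\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A nonempty closed set $S\subset\R^n$ has \emph{positive reach}, or is \emph{proximally smooth}, when all points within some fixed distance from it have exactly one nearest point in $S$. The notion is due to Federer \cite{Fed}. It is equivalent to the $C^1$ regularity of the distance function in a punctured tubular neighborhood of $S$, see \cite{CSW}.

In \cite{CF}, Crasta and Fragal\`a showed that a connected planar set of this kind with empty interior is a point or a $C^{1,1}$ curve, possibly with endpoints. They also showed that a $C^2$ distance function rules out endpoints and makes the curve $C^2$. This note addresses the following question:

\medskip
\centerline{\it (*) How much of the theory of positive reach do these results need?}
\medskip

The proof in \cite{CF} starts by classifying the sets along which the maximal disks of a tubular neighborhood touch its boundary. A curvature estimate for that boundary then shows that $S$ is a Lipschitz manifold, and theorems on lower-$C^2$ and semiconcave functions give the $C^{1,1}$ regularity. The $C^{1,1}$ statement has since been absorbed into more general structure theorems. Rataj and Zaj\'\i\v{c}ek \cite{RZ}, building on Federer's theory of tangent and normal cones, described compact planar sets with positive reach, and one-dimensional ones in every $\R^n$. Lytchak \cite{Lyt} described a set with positive reach near a tangent cone of maximal dimension, by means of intrinsic geodesics and Whitney's extension theorem. Sukhorebska \cite[Lemma~1.2]{Suk} records the planar statement, and its spherical analogue, as a consequence of these two papers.

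\smallskip
Our answer to (*) is that one elementary property is enough: \emph{the plane is covered by closed disks of a fixed radius whose interiors miss $S$}. This property produces two opposite tangent disks at every non-isolated point, and these confine $S$ locally to a graph. Connectedness of $S$, tested on rectangles, shows that the domain of the graph is an interval, so that endpoints need no separate treatment. The $C^2$ theorem then follows from the inverse function theorem in one variable. We use no regularity theory for parallel sets, no convexity of tangent or normal cones, and no results on semiconcave functions or on paths in $S$.

\smallskip
The argument closest to ours is due to Leonardi and Saracco \cite[Prop.~2.1(a)]{LS}, and concerns inner parallel sets with empty interior of Jordan domains without necks. They find two opposite tangent disks by examining the directions of the nearest boundary points, and Lemma~\ref{l:two} below is the same observation. In their setting path-connectedness is a hypothesis, and the existence of $C^{1,1}$ paths is available from \cite[Thm.~1.8]{LNS}; here neither is needed. The idea of reading $C^{1,1}$ regularity from a quadratic bound on the distance to tangent lines is classical, cf.\ \cite[Thm.~4.18 and Rem.~4.20]{Fed}. The works cited serve only for attribution and comparison: no proof below depends on them.

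\smallskip
The results are stated in Section~\ref{main}. Section~\ref{back} establishes the covering property, Section~\ref{disks} constructs the tangent disks, and Section~\ref{proofs} completes the proofs.

\bigskip
{\sc Notation.}
We write $\pscal{x}{y}$ for the scalar product and $e_1,e_2$ for the standard basis of $\R^2$. The open disk with center $x$ and radius $r$ is $B_r(x)$, and $d_S$ is the distance from a nonempty closed set $S$. The angle between two lines is denoted by $\angle(L,L')\in[0,\pi/2]$; it satisfies the triangle inequality.

We call $S\subset\R^2$ a \emph{$1$-dimensional manifold} of a given class if, in suitable Cartesian coordinates centered at any of its points and for some $\epsilon>0$,
\begin{equation}\label{f:graph}
S\cap(-\epsilon,\epsilon)^2=\{(t,g(t)):\ t\in I\},\qquad I=(-\epsilon,\epsilon)\ \text{ or }\ I=[0,\epsilon),
\end{equation}
with $g$ of that class. The manifold is \emph{without boundary} if the first alternative occurs at every point. H\"older conditions are understood locally.

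\section{Main results}\label{main}

We keep the terminology of \cite{CF}.

\begin{definition}
A nonempty closed set $S$ is \emph{proximally $C^k$ of radius $r_S>0$} if $d_S$ is of class $C^k$ on $\{0<d_S<r_S\}$. The same wording is used for the classes $C^{k,\alpha}$, $C^\infty$ and $C^\omega$.
\end{definition}

The next two statements are Theorems 2 and 3 of \cite{CF}, the second one together with its extension in \cite[Rem.~4(iii)]{CF}.

\begin{theorem}\label{t:c11}
A connected, proximally $C^1$ set $S\subset\R^2$ with empty interior is a singleton or a $1$-dimensional manifold of class $C^{1,1}$.
\end{theorem}

\begin{theorem}\label{t:c2}
A connected, proximally $C^2$ set $S\subset\R^2$ with empty interior is a singleton or a $1$-dimensional manifold without boundary of class $C^2$. This remains true with $C^2$ replaced, in both places, by $C^{k,\alpha}$ $(k\geq2$, $0\le\alpha\le1)$, by $C^\infty$, or by $C^\omega$.
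\end{theorem}

We obtain Theorem~\ref{t:c11} from a statement in which the smoothness of $d_S$ plays no role.

\begin{theorem}\label{t:cover}
Let $S\subset\R^2$ be nonempty, closed and connected. Suppose that, for some $r>0$,
\begin{equation}\tag{$\mathrm C_r$}
\text{for every $x\in\R^2$ there is $z\in\R^2$ with }\ |x-z|\le r\le d_S(z).
\end{equation}
Then $S$ is a singleton or a $1$-dimensional manifold of class $C^{1,1}$.
\end{theorem}

\begin{remark}
(i) Condition $(\mathrm C_r)$ is the covering property of the Introduction. It passes to nonempty closed subsets. Hence, if $S$ is not connected, Theorem~\ref{t:cover} applies to each of its components.

\smallskip
(ii) If $(\mathrm C_r)$ is required only for $x\in S$, it becomes an exterior sphere condition. As noted in \cite[Rem.~4(iv)]{CF}, such a condition is too weak: the graph of $t\mapsto|t|$ satisfies it.
\end{remark}

The \emph{high ridge} $\high(\Omega)$ of a bounded open set $\Omega$ consists of the maximum points of $d_{\partial\Omega}$ in $\overline\Omega$. It is shown to be a point or a $C^{1,1}$ curve in \cite[Thm.~6]{CF}, for domains in which it equals the cut locus, and in \cite[Prop.~2.1(a)]{LS}, for Jordan domains without necks. For individual components, no such assumption is necessary.

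\begin{corollary}\label{c:ridge}
If $\Omega\subset\R^2$ is nonempty, bounded and open, every connected component of $\high(\Omega)$ is a singleton or a $1$-dimensional manifold of class $C^{1,1}$.
\end{corollary}

\section{Background material}\label{back}

Suppose that $d_S$ is differentiable at $x\notin S$, and let $q$ be a point of $S$ nearest to $x$. The function $d_S$ is $1$-Lipschitz and decreases at unit rate along the segment from $x$ to $q$. Therefore
\begin{equation}\label{f:grad}
|\nabla d_S(x)|=1,\qquad q=x-d_S(x)\nabla d_S(x).
\end{equation}
In particular $q$ is unique, and we denote it by $\pi_S(x)$.

The following proposition is a weak form of a known fact, see \cite[Thm.~4.1]{CSW} and \cite[Sect.~4]{CF}. We prove it by a standard penalization argument.

\begin{proposition}\label{p:cover}
If $S\subset\R^2$ is proximally $C^1$ of radius $r_S$ and has empty interior, then $(\mathrm C_r)$ holds for every $r\in(0,r_S)$.
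\end{proposition}

\begin{proof}
The points $x$ which admit a $z$ as in $(\mathrm C_r)$ form a closed set, and $\R^2\setminus S$ is dense. So we may assume that $d_S(x)>0$. We may also assume that $\rho:=r-d_S(x)>0$, since otherwise $z=x$ works.

Given $\theta\in(0,1)$, let $y$ maximize $d_S(\cdot)-\theta|\cdot-x|$ on the closed disk $D:=\overline B_\rho(x)$. Then $0<d_S(x)\le d_S(y)\le r<r_S$, so $|\nabla d_S(y)|=1$ by \eqref{f:grad}. Moving from $y$ in the direction $\nabla d_S(y)$ increases $d_S$ at rate $1$, and the penalty at rate at most $\theta$. Hence $y\in\partial D$, and $d_S(y)\ge d_S(x)+\theta\rho$. Letting $\theta\to1$ gives $\max_D d_S\ge r$, and we take for $z$ a point of $D$ where this maximum is attained.
\end{proof}

\section{Analysis of the tangent disks}\label{disks}

After a dilation, we can work with $r=1$. Inequality \eqref{f:two} below says that both disks $B_1(p\pm\nu(p))$ miss $S$.

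\begin{lemma}\label{l:two}
Let $S\subset\R^2$ be a closed set satisfying $(\mathrm C_1)$, and let $p$ be a non-isolated point of $S$. Then there is a unit vector $\nu(p)$ such that
\begin{equation}\label{f:two}
|\pscal{q-p}{\nu(p)}|\le\tfrac12|q-p|^2\qquad\forall q\in S.
\end{equation}
\end{lemma}

\begin{proof}
Choose coordinates in which $p=0$ and $q_j/|q_j|\to e_1$ for some sequence $q_j\to0$ in $S\setminus\{0\}$. Consider the closed set
\[
N:=\{z:\ |z|=d_S(z)=1\}=\big\{z:\ |z|=1,\ \pscal{q}{z}\le\tfrac12|q|^2\ \ \forall q\in S\big\}.
\]
We have to find two opposite vectors in $N$. Taking $q=q_j$, dividing by $|q_j|$ and passing to the limit, we get
\begin{equation}\label{f:half}
\pscal{z}{e_1}\le0\qquad\forall z\in N.
\end{equation}

On the other hand, for every $u\in\R^2$ there is $z\in N$ with $\pscal{z}{u}\ge0$. Indeed, $(\mathrm C_1)$ at the point $u/j$ provides $z_j$ such that
\[
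|z_j-u/j|\le1\le d_S(z_j)\le|z_j|.
\]
Comparing the first and last terms gives $\pscal{z_j}{u}\ge0$, and any limit point of the bounded sequence $(z_j)$ lies in $N$.

Apply this to $u=e_1+\eta e_2$, with $\eta>0$. By \eqref{f:half}, the resulting unit vector $z\in N$ satisfies
\[
0\le-\pscal{z}{e_1}\le\eta\pscal{z}{e_2},
\]
so it tends to $e_2$ as $\eta\to0$. Thus $e_2\in N$. The choice $u=e_1-\eta e_2$ gives $-e_2\in N$ in the same way.
\end{proof}

\section{Proofs of the results in Section \ref{main}}\label{proofs}

{\bf Proof of Theorem \ref{t:cover}.}
We may assume that $r=1$ and that $S$ is not a singleton. Being connected, $S$ has no isolated points, so Lemma~\ref{l:two} provides a vector $\nu(p)$ at every $p\in S$. Take any point of $S$ as the origin, with $\nu(0)=e_2$. Fix $\delta\in(0,1/8]$ so small that $S$ is not contained in the square $Q:=[-\delta,\delta]^2$.

\medskip
\textsl{Step 1: $S\cap Q$ is a graph.}

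Let $T_p$ be the line through $p\in S$ orthogonal to $\nu(p)$, and let $L_{pq}$ be the line through two distinct points $p,q\in S$. By \eqref{f:two} and the inequality $\beta\le2\sin\beta$ on $[0,\pi/2]$, we have $\angle(L_{pq},T_p)\le|p-q|$. Comparing both $T_p$ and $T_0$ with $L_{0p}$, we deduce that $\angle(T_p,T_0)\le2|p|$. For distinct $p,q\in S\cap Q$, it follows that
\[
\angle(L_{pq},T_0)\le|p-q|+2|p|\le4\sqrt2\,\delta<\pi/4,
\]
and also $\angle(T_p,T_0)<\pi/4$. Hence $S\cap Q$ is the graph of a $1$-Lipschitz function $g$ on some set $A\subset[-\delta,\delta]$, with $g(0)=0$. Moreover, for $p=(t,g(t))$ the line $T_p$ has a slope $m(t)\in[-1,1]$, with $m(0)=0$.

\medskip
\textsl{Step 2: Near $0$, the set $A$ is an interval.}

Let $s<t$ be points of $J:=(-\delta,\delta)\setminus A$, and let $R:=[s,t]\times[-\delta,\delta]$. The vertical sides of $R$ miss $S$ because $s,t\notin A$. The horizontal sides miss $S$ because $|g(u)|\le|u|<\delta$ on $A\cap[s,t]$. Since $S$ is connected and not contained in $R$, it misses the whole of $R$. In other words, $[s,t]\subset J$.

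So $J$ is an interval, possibly empty, and $0\notin J$. Reversing the first axis if necessary, we have $J\subset(-\delta,0)$. For small $\epsilon>0$, the set $I:=A\cap(-\epsilon,\epsilon)$ is then $[0,\epsilon)$ if $\sup J=0$, and $(-\epsilon,\epsilon)$ otherwise. As $|g(t)|\le|t|$, this proves \eqref{f:graph}.

\medskip
\textsl{Step 3: $g$ is of class $C^{1,1}$ on $I$.}

For $s,t\in I$, inequality \eqref{f:two} with $p=(t,g(t))$ and $q=(s,g(s))$ gives
\[
|g(s)-g(t)-m(t)(s-t)|\le\tfrac12\sqrt{1+m(t)^2}\;|q-p|^2\le2(s-t)^2.
\]
Thus $g$ is differentiable on $I$, with $g'=m$. Adding the same inequality with $s$ and $t$ exchanged, we obtain
\begin{equation}\label{f:lip}
|g'(s)-g'(t)|\le4|s-t|\qquad\forall s,t\in I,
\end{equation}
which completes the proof. \qed

\bigskip
{\bf Proof of Theorem \ref{t:c11}.}
Combine Proposition~\ref{p:cover} and Theorem~\ref{t:cover}. \qed

\bigskip
{\bf Proof of Theorem \ref{t:c2}.}
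Let $S$ be proximally $C^k$, with $k\ge2$, and not a singleton. After a dilation we have $r_S>1$, so $(\mathrm C_1)$ holds by Proposition~\ref{p:cover}. At an arbitrary point of $S$, take the coordinates and the function $g\colon I\to\R$ constructed in the proof of Theorem~\ref{t:cover}.

\medskip
\textsl{Step 1: $I=(-\epsilon,\epsilon)$.}

Since $\nu(0)=e_2$, we have $d_S(0,1)=1$ and $\pi_S(0,1)=0$. By \eqref{f:grad}, the map $\pi_S$ is of class $C^{k-1}$ near $(0,1)$. For small $|s|$ we can therefore write
\[
\pi_S(s,1)=\big(\tau(s),g(\tau(s))\big),\qquad\tau(s)\in I,
\]
with $\tau$ of class $C^{k-1}$ and $\tau(0)=0$. The point $t=\tau(s)$ minimizes $u\mapsto(u-s)^2+(1-g(u))^2$ on $I$, so the right derivative of this function at $t$ is nonnegative:
\begin{equation}\label{f:min}
s\le t-(1-g(t))\,g'(t),\qquad\text{with equality if $t$ is interior to $I$.}
\end{equation}
Now $|1-g(t)|\le2$, and $|g'(t)|\le4|t|$ by \eqref{f:lip}. Hence $s\le9|\tau(s)|$ for small $s>0$, which forces $\tau'(0)\ne0$. By the inverse function theorem, $\tau$ maps a neighborhood of $0$ onto a neighborhood of $0$, with an inverse $\sigma$ of class $C^{k-1}$. Since $\tau$ takes its values in $I$, the case $I=[0,\epsilon)$ is impossible.

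\medskip
\textsl{Step 2: $g$ is of class $C^k$ near $0$.}

By Step 1, equality holds in \eqref{f:min}. For $t$ near $0$, it reads
\[
\frac{d}{dt}\,(1-g(t))^2=2\,(\sigma(t)-t).
\]
So $(1-g)^2$ is of class $C^k$ near $0$, and so is $g$, because $1-g>0$.

If $S$ is proximally $C^{k,\alpha}$, $C^\infty$ or $C^\omega$, then $\tau$ and its inverse $\sigma$ are of class $C^{k-1,\alpha}$, $C^\infty$ or $C^\omega$, respectively. The same identity then gives the asserted regularity of $g$. \qed

\bigskip
{\bf Proof of Corollary \ref{c:ridge}.}
Let $S$ be a component of the compact set $\high(\Omega)$, and let $r:=\max_{\overline\Omega}d_{\partial\Omega}$. Every $x\in\R^2$ lies within distance $r$ of some point $z\notin\Omega$. Moreover $d_S(z)\ge r$, because $B_r(p)\subset\Omega$ for all $p\in S$. Thus $(\mathrm C_r)$ holds, and Theorem~\ref{t:cover} applies. \qed

\end{document}
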